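\documentclass[a4paper,11pt]{article}
\usepackage[margin=25mm]{geometry}
\usepackage{amsmath,amssymb,amsthm,booktabs,array,tabularx,tikz}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{definition}{Definition}
\newtheorem{example}{Example}
\newtheorem*{fact}{Fact}

\newcommand{\MEW}{\ensuremath{\mathsf{MEW}}}
\newcommand{\OPT}{\ensuremath{\mathsf{OPT}}}
\newcommand{\EW}{\mathrm{EW}}
\newcommand{\cost}{\operatorname{cost}}

\title{One Path per Agent: A Short Proof of Tractability for\\
Max-Min Allocation with $\{2,q\}$- and $\{-2,0,c\}$-Valuations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We consider dividing indivisible items so that the smallest utility is as large
as possible. Vu, Nguyen, Elbassioni and Rothe recently solved this problem in
polynomial time for additive valuations with values in $\{2,q\}$, and for
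additive valuations with values in $\{-p_i,0,c_i\}$, where $p_i\in\{1,2\}$. They
use a different matching construction for each result, and each requires its own
parity analysis. We derive both theorems in full from one construction, in which
every agent is a weighted path. Its correctness follows from a telescoping sum
and a single exchange step. The only external tool is the weighted matching
algorithm, which the original proofs also use. In the bi-valued case, the proof
also allows the two values to vary between agents.
\end{abstract}

\section{Introduction}

A basic task in fair division is to distribute $m$ indivisible items among $n$
agents who disagree about what the items are worth. In the \emph{maximum
egalitarian welfare} problem ($\MEW$), a distribution is judged by the least
utility that any agent receives. The problem is NP-hard for additive
valuations~\cite{BD05}, which has led to the study of instances where each agent
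uses only two or three item values.

Two such families lie at the edge of tractability: goods with values in
$\{2,q\}$, and mixtures of goods and chores with values in $\{-2,0,c\}$. When
$q$ or $c$ is odd, one top-valued item does not trade for a whole number of
low-valued goods or chores, but \emph{two} top-valued items always do. We build a
matching instance whose edge costs price these items two at a time. The rounding
effects then need no separate analysis.

\subsection{Related work}

Cousins, Viswanathan and Zick solved $\MEW$ in polynomial time for the value
sets $\{1,c\}$~\cite{CVZa} and $\{-1,0,c\}$~\cite{CVZb}. Fitzsimmons,
Viswanathan and Zick~\cite{FVZ} proved hardness for most other ternary sets and
left $\{-2,0,c\}$ open. For Nash welfare, Akrami et al.~\cite{ACH} handled the
values $\{2,q\}$ by means of matchings with parity constraints.

The closest work is that of Vu, Nguyen, Elbassioni and Rothe~\cite{VNER}, to whom
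the two theorems proved here are due. We also keep their first step, which is to
fix a target utility and count the goods an agent needs or the chores it can
take. Lemmas~\ref{lem:goods} and~\ref{lem:chores} below are versions of their
Lemmas~2 and~8, and we prove them in full. What we replace is the solution of the
resulting optimization problems, which makes up most of their argument.

Our construction combines two familiar ideas from the theory of graph factors.
Convex degree costs reduce to matching by placing their successive increments on
edges, so that the cost of an optimal matching telescopes; see Deza and
Onn~\cite{DO}. Parity constraints on degrees reduce to matching by letting a
vertex use up spare capacity two units at a time; see Lov\'asz~\cite{Lov72} and
\cite[Chapter~35]{Sch03}. General theories covering problems of this
kind exist~\cite{Cor88,Mur06,DP,Kob}, but we do not use them. Our contribution is
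the weighted path that does both jobs at once, for which we know no earlier
source, and its application to $\MEW$.

\subsection{Our contributions}

We give one proof of the two main algorithmic theorems of~\cite{VNER}.
Table~\ref{tab:compare} compares it with the original arguments.

\begin{enumerate}
\item We show that a path represents any cost function $\Phi$ for which
$\Phi(k+2)-\Phi(k)$ is nondecreasing (Lemma~\ref{lem:path}).
\item We deduce the algorithm for $\{2,q\}$-additive valuations
\cite[Theorem~1]{VNER}, and extend it to agent-dependent values
(Theorem~\ref{thm:goods}).
\item From the same lemma we deduce the algorithm for $\{-p_i,0,c_i\}$-additive
valuations \cite[Theorem~4]{VNER}, the result that settled the case
$\{-2,0,c\}$ (Theorem~\ref{thm:mixed}).
\end{enumerate}
The hardness and approximation results of~\cite{VNER} are separate statements and
are not revisited.

\begin{table}[ht]
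\centering\small
\begin{tabularx}{\textwidth}{@{}l>{\raggedright\arraybackslash}X
  >{\raggedright\arraybackslash}p{0.27\textwidth}@{}}
\toprule
Values & Proof in~\cite{VNER} & Proof here\\
\midrule
$\{2,q\}$ & Parsing of marginal savings into lead, pair and tail slots; case
analysis of optimal fillings; slot graph (Lemmas 3--6, with an appendix)
& Lemma~\ref{lem:path} and identity~\eqref{eq:goods}\\[4pt]
$\{-p_i,0,c_i\}$ & Normalization; parity identity for three classes of agents;
a second graph with ports, absorbers and parity vertices (Lemmas 7, 9, 10)
& Lemma~\ref{lem:path} and identity~\eqref{eq:mixed}\\
\bottomrule
\end{tabularx}
\caption{What each proof needs beyond the counting step common to both.}
\label{tab:compare}
\end{table}

\section{Preliminaries}

An instance consists of a set $N$ of $n\ge1$ agents, a set $M$ of $m\ge1$ items,
and integer values $v_i(o)$ for $i\in N$ and $o\in M$, written in binary. All
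valuations are additive: $v_i(S)=\sum_{o\in S}v_i(o)$. An \emph{allocation}
$A=(A_i)_{i\in N}$ gives each item to exactly one agent. We put
$\EW(A)=\min_i v_i(A_i)$ and $\OPT=\max_A\EW(A)$. The task in $\MEW$ is to find an
allocation attaining $\OPT$.

In our instances each agent uses at most two nonzero values, say $a_i$ and $b_i$.
So $\OPT$ is one of the at most $n(m+1)^2$ integers $xa_i+yb_i$ with $i\in N$ and
$x,y\in\{0,\dots,m\}$. By binary search on this list, it is enough to solve the
\emph{threshold problem}: given an integer $T$, find an allocation with
$\EW(A)\ge T$ or report that $\OPT<T$. We will express it in the following terms.

\begin{definition}[Assignments]\label{def:assignment}
Suppose that each agent $i$ has a set $H_i\subseteq M$, a lower bound
$L_i\in\{0,\dots,m\}$, and a cost function $\Phi_i:\{0,\dots,m\}\to\mathbb Z$
given as a table. An \emph{assignment} is a family $X=(X_i)_{i\in N}$ of pairwise
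disjoint sets with $X_i\subseteq H_i$ and $|X_i|\ge L_i$. It need not cover $M$.
Its cost is $\cost(X)=\sum_i\Phi_i(|X_i|)$.
\end{definition}

\begin{definition}[Two-step convexity]
A function $\Phi:\{0,\dots,m\}\to\mathbb Z$ is \emph{two-step convex} if
$\Phi(k+2)-\Phi(k)$ is nondecreasing in $k$ for $0\le k\le m-2$.
\end{definition}

We use one result without proof.

\begin{fact}[{Edmonds~\cite{Edm65}; see \cite[Chapter~26]{Sch03}}]
In a graph with integer edge weights, a matching of maximum weight can be found
in strongly polynomial time.
\end{fact}

As usual, this also finds a cheapest matching that covers a prescribed vertex set
$S$, or shows that no matching covers $S$. Take an integer
$B>\sum_e|\cost(e)|$ and give each edge $e$ the weight $B\,|e\cap S|-\cost(e)$. A
matching of maximum weight then covers as many vertices of $S$ as possible, and
subject to that has minimum cost.

\section{Bi-valued valuations}

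Throughout this section, agent $i$ values each item at $p_i$ or $q_i$, where
$p_i\in\{1,2\}$ and $q_i>p_i$ is an integer.

\begin{theorem}\label{thm:goods}
For such $\{p_i,q_i\}$-additive valuations, an optimal allocation for $\MEW$ is
computable in polynomial time. In particular, for each odd $q\ge3$, instances with
values in $\{2,q\}$ are solvable in time polynomial in $n$ and $m$.
\end{theorem}

Fix an integer $T$. We first turn the threshold problem into a search for a cheap
assignment, and then find a cheapest assignment by matching.

\subsection{Feasibility as a cost bound}

Put $H_i=\{o:v_i(o)=q_i\}$, $L_i=0$, and
\[
 \ell_i(k)=\max\Bigl\{0,\Bigl\lceil\frac{T-q_ik}{p_i}\Bigr\rceil\Bigr\},
 \qquad \Phi_i(k)=k+\ell_i(k).
\]
Thus $\ell_i(k)$ is the least number of items of value $p_i$ that must be added to
$k$ items of value $q_i$ to reach $T$.

\begin{lemma}[Counting goods]\label{lem:goods}
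We have $\OPT\ge T$ exactly when some assignment has cost at most $m$. Such an
assignment yields an allocation with $\EW(A)\ge T$ in polynomial time.
\end{lemma}

\begin{proof}
If $\EW(A)\ge T$, let $X_i=A_i\cap H_i$. The other items of $A_i$ are worth $p_i$
each, so there are at least $\ell_i(|X_i|)$ of them. Hence
$\cost(X)\le\sum_i|A_i|=m$.

Conversely, if $\cost(X)\le m$, then at least $\sum_i\ell_i(|X_i|)$ items lie
outside $\bigcup_iX_i$. Give agent $i$ the set $X_i$ and $\ell_i(|X_i|)$ of these
items, each worth at least $p_i$ to it. Every agent now has utility at least $T$,
and any items left over can go to anyone.
\end{proof}

Since $2q_i/p_i$ is a positive integer,
$\ell_i(k+2)=\max\{0,\ell_i(k)-2q_i/p_i\}$. Therefore
\begin{equation}\label{eq:goods}
 \Phi_i(k+2)-\Phi_i(k)=2-\min\{\ell_i(k),\,2q_i/p_i\}.
\end{equation}
As $\ell_i$ is nonincreasing, $\Phi_i$ is two-step convex.

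\subsection{Reduction to weighted matching}

The next lemma applies to arbitrary data $H_i,L_i,\Phi_i$ as in
Definition~\ref{def:assignment}.

\begin{lemma}[Path lemma]\label{lem:path}
If every $\Phi_i$ is two-step convex, then one can find a cheapest assignment, or
determine that no assignment exists, in polynomial time. This takes one weighted
matching computation on $m+n(m+1)$ vertices.
\end{lemma}

\begin{proof}
As a notational convention, set $\Phi_i(m+1):=\Phi_i(m)$; two-step convexity will
never be applied to this value. Take one vertex for each item. For each agent $i$,
add new vertices $u_0,\dots,u_m$ (we suppress the index $i$), and call
$u_0,\dots,u_{m-1}$ the \emph{slots} of $i$. The edges are as follows.
\begin{itemize}
\item Each slot of $i$ is joined to each item of $H_i$, at cost $0$.
\item For $L_i\le k\le m-1$, there is a \emph{path edge} $e_k=u_ku_{k+1}$ of cost
$\Phi_i(k)-\Phi_i(k+2)$.
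\end{itemize}
A matching is \emph{full} if it covers the slots of all agents; items and the end
vertices $u_m$ may stay uncovered. A matching \emph{induces} disjoint sets
$X_i\subseteq H_i$, where $X_i$ consists of the items matched to slots of $i$. A
full matching is \emph{packed} if each $X_i$ occupies the first $|X_i|$ slots of
$i$. Let $K=\sum_i\Phi_i(m)$.

\smallskip
\emph{Packed matchings describe assignments.} Suppose that, in a packed matching,
the items of agent $i$ occupy $u_0,\dots,u_{k-1}$. Reading from left to right, the
remaining slots can only be covered by $e_k,e_{k+2},e_{k+4},\dots$, with indices
below $m$. So either $k=m$ or the edge $e_k$ exists, and in both cases $k\ge L_i$.
The costs of these edges telescope to
\[
 \bigl(\Phi_i(k)-\Phi_i(k+2)\bigr)+\bigl(\Phi_i(k+2)-\Phi_i(k+4)\bigr)+\cdots
 =\Phi_i(k)-\Phi_i(m),
\]
because the last argument is $m$ or $m+1$ (for $k=m$ both sides are zero). Hence a
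packed matching induces an assignment $X$ and has cost $\cost(X)-K$. Conversely,
every assignment $X$ is induced by a packed matching: with $k=|X_i|\ge L_i$, match
$X_i$ to the first $k$ slots of $i$ and add $e_k,e_{k+2},\dots$.

\smallskip
\emph{Every full matching can be packed.} If a full matching is not packed, some
slot $u_j$ with $j\ge1$ is matched to an item $o$ while $u_{j-1}$ is not matched to
an item. The slot $u_{j-1}$ must then be covered by $e_{j-2}$. Replace
\[
 e_{j-2}\ \text{ and }\ ou_j\qquad\text{by}\qquad ou_{j-2}\ \text{ and }\ e_{j-1}.
\]
The new edges exist and cover the same four vertices. The cost changes by
\[
 \bigl(\Phi_i(j)-\Phi_i(j-2)\bigr)-\bigl(\Phi_i(j+1)-\Phi_i(j-1)\bigr)\le0,
\]
by two-step convexity, which applies because $j+1\le m$. Each such exchange moves
an item to an earlier slot. After finitely many exchanges we therefore reach a
packed matching that induces the same sets and costs no more.

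\smallskip
It follows that a full matching exists if and only if an assignment does, and that
a cheapest full matching induces a cheapest assignment. We compute the former by
Edmonds' algorithm, with $S$ the set of all slots.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:goods}]
By~\eqref{eq:goods} and Lemma~\ref{lem:path}, we can compute a cheapest assignment.
By Lemma~\ref{lem:goods}, comparing its cost with $m$ solves the threshold problem.
For a fixed value set $\{2,q\}$, the input has length $O(nm)$.
\end{proof}

\begin{example}\label{ex:path}
Take the values $\{2,5\}$ and $T=17$, as in \cite[Example~1]{VNER}, and let $m=4$.
The cost table is $(9,7,6,4,4)$, which is two-step convex but not convex. The edges
$e_0,e_1,e_2,e_3$ cost $3,3,2,0$. With $k=0,1,2,3,4$ items, a packed matching pays
$3+2$, $3+0$, $2$, $0$ and $0$ on this path, which is $\Phi_i(k)-4$ each time.
Figure~\ref{fig:path} shows one exchange.
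\end{example}

\begin{figure}[ht]
\centering
\begin{tikzpicture}[
  vtx/.style={circle,draw,minimum size=6.5mm,inner sep=0pt,font=\small},
  itm/.style={draw,minimum size=6mm,inner sep=0pt,font=\small,fill=gray!15},
  used/.style={line width=2pt}]
\foreach \side/\dx in {a/0,b/8}{
  \foreach \k in {0,1,2,3}
    \node[vtx] (\side\k) at (\dx+1.35*\k,0) {$u_{\k}$};
  \node[vtx,dashed] (\side4) at (\dx+5.4,0) {$u_4$};
  \node[itm] (\side x) at (\dx+0.5,1.3) {$o'$};
  \node[itm] (\side y) at (\dx+2.7,1.3) {$o$};
  \foreach \s/\t/\w in {0/1/3,1/2/3,2/3/2,3/4/0}
    \draw (\side\s) -- node[below,font=\small] {$\w$} (\side\t);
  \draw[used] (\side x) -- (\side0);
}
\draw[used] (a1) -- (a2); \draw[used] (ay) -- (a3);
\draw[used] (b2) -- (b3); \draw[used] (by) -- (b1);
\draw[->,thick] (6.2,0.6) -- (7.2,0.6);
\end{tikzpicture}
\caption{The path of Example~\ref{ex:path}. Matching edges are thick, and unused
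item edges are omitted. The dashed end vertex may stay uncovered. Moving $o$ from
$u_3$ to $u_1$ packs the matching and lowers its cost from $3$ to $2$.}
\label{fig:path}
\end{figure}

\section{Mixed additive valuations}

Now agent $i$ values each item at $-p_i$, $0$ or $c_i$, where $p_i\in\{1,2\}$ and
$c_i\ge1$ is an integer.

\begin{theorem}\label{thm:mixed}
For such $\{-p_i,0,c_i\}$-additive valuations, an optimal allocation for $\MEW$ is
computable in time polynomial in the input length.
\end{theorem}

Fix an integer $T$, of any sign. Let $C$ be the set of items that every agent
values negatively. Put $H_i=\{o:v_i(o)=c_i\}$ and
\[
 L_i=\max\{0,\lceil T/c_i\rceil\},\qquad
 f_i(k)=\Bigl\lfloor\frac{c_ik-T}{p_i}\Bigr\rfloor,\qquad \Phi_i(k)=-f_i(k).
\]
If some $L_i$ exceeds $m$, then $\OPT\le c_im<T$ and the threshold problem is
solved. So assume that $L_i\le m$ for all $i$.

\begin{lemma}[Counting chores]\label{lem:chores}
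We have $\OPT\ge T$ exactly when some assignment has cost at most $-|C|$. Such an
assignment yields an allocation with $\EW(A)\ge T$ in polynomial time.
\end{lemma}

\begin{proof}
If $\EW(A)\ge T$, let $X_i=A_i\cap H_i$. Items outside $H_i$ have nonpositive value
to $i$, so
\[
 T\le v_i(A_i)\le c_i|X_i|-p_i|A_i\cap C|.
\]
This gives $|X_i|\ge L_i$ and $|A_i\cap C|\le f_i(|X_i|)$. Summing the latter over
$i$ shows that $\cost(X)\le-|C|$.

Conversely, let $X$ be an assignment with $\cost(X)\le-|C|$. The integers
$f_i(|X_i|)$ are nonnegative because $|X_i|\ge L_i$, and their sum is at least
$|C|$. Give $X_i$ to agent $i$. The set $C$ is disjoint from every $X_i$; divide it
so that agent $i$ gets at most $f_i(|X_i|)$ of its items. Agent $i$ now has utility
at least $c_i|X_i|-p_if_i(|X_i|)\ge T$. Each remaining item lies outside $C$, so it
can be given to an agent who values it nonnegatively.
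\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:mixed}]
Since $2c_i/p_i$ is an integer,
\begin{equation}\label{eq:mixed}
 \Phi_i(k+2)-\Phi_i(k)=-2c_i/p_i.
\end{equation}
This is constant in $k$, so $\Phi_i$ is two-step convex. Lemma~\ref{lem:path} finds
a cheapest assignment if any assignment exists, and Lemma~\ref{lem:chores} then
solves the threshold problem.
\end{proof}

\section{Discussion and Open Problems}

Both algorithms make $O(\log(n(m+1)))$ weighted matching computations, on graphs
with $O(nm)$ vertices and $O(nm^2)$ edges, however large the values are. The
hypothesis $p_i\in\{1,2\}$ is used only in~\eqref{eq:goods} and~\eqref{eq:mixed},
to move an integer through a ceiling or a floor. Some such hypothesis is needed,
since the problem is NP-hard for coprime values $q>p\ge3$
\cite[Theorem~2]{VNER}.

The path lemma relies on an agent's cost depending only on how many items it
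receives from a fixed set. It therefore does not address $\{2,c\}$-submodular
valuations with odd $c$, a case left open in~\cite{VNER}. The same authors ask for
an extension of the matching approach to leximin allocations. It would be
interesting to know whether that objective can also be expressed through two-step
convex costs.

\end{document}
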